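\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\he}{\widehat{\varepsilon}}
\newcommand{\hb}[1]{\widehat{\overline{#1}}}
\newcommand{\RIT}{\mathcal{RIT}^\star}
\newcommand{\wPi}{\widetilde{\Pi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
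\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\title{Linked rigid inner twists and products of transfer factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Kakuhama's theorem that his conjectural
description of the local theta correspondence is independent of the choice of
linked rigid inner twists. The proof rests on one formula: the product of the
transfer factors for the two members of the dual pair is normalized by an
ordinary Galois cohomology class, which does not see the rigidifications.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

For dual pairs of equal or almost equal rank, Prasad \cite{Pra93}\cite{Pra00}
predicted the Langlands parameter of a local theta lift. Over $p$-adic fields, his
predictions were established by Gan--Ichino \cite{GI16}, Atobe \cite{Ato18}, and
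Atobe--Gan \cite{AG17}. Quaternionic unitary groups are not pure inner forms of
quasi-split groups, so their Langlands parameters require the rigid inner twists of
Kaletha \cite{Kal16}. In this framework, Kakuhama \cite{Kak24} proposed a conjecture
which covers symplectic-orthogonal, unitary, and quaternionic dual pairs at once.

We recall its shape. Let $(G(V),G(W))$ be such a dual pair over a local field $F$ of
characteristic $0$, with $\dim W-\dim V\in\{0,1\}$. One chooses quasi-split models
$V_c^\#,W_c^\#$ depending on a scalar $c\in F^\times$, and rigid inner twists
$\bz_+,\bz_-$ realizing $G(V),G(W)$. The twists are required to be \emph{linked},
written $\bz_+\leftrightarrow\bz_-$. This means that both come from one isometry
$V_c^\#\otimes W_c^\#\to V\otimes W$ over $\Fb$. Matching the resulting Langlands
parameters gives a map $\mathscr{T}_\psi[c,\bz_+,\bz_-]$ on tempered packets, and the
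conjecture asserts that this map is the theta lift. The parameters themselves do
depend on the choices. The main theorem of \cite{Kak24} says that the map does not.

\begin{thm}[{\cite[Theorem 6.3]{Kak24}}]\label{main_intro}
All choices of $c$ and of a linked pair $\bz_+\leftrightarrow\bz_-$ give the same map
$\mathscr{T}_\psi[c,\bz_+,\bz_-]$.
\end{thm}

The definition of the map presupposes the endoscopic character relations. We assume
them in a form implied by the one assumed in \cite{Kak24} (Hypothesis \ref{ECR}).

The proof in \cite{Kak24} has two parts. First, a product of three groups is shown to
act transitively on the twists \cite[Proposition 3.3]{Kak24}. This is done by counting
Galois cohomology classes and inner forms, separately over $p$-adic fields and for
three families of real groups. Second, the Langlands parameter is followed through
each of the three actions \cite[\S5.5]{Kak24}, using Kaletha's results on changing the
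rigidification \cite[\S6]{Kal18}.

In this paper, we treat the two groups together, and we need neither the transitivity
nor the effect of changing a rigidification. Maximal tori of the two quasi-split groups
generate a torus $T$ of the ambient symplectic group. We show that the normalized
transfer factors satisfy
\[
\Delta_+[\bz_+]\cdot\Delta_-[\bz_-]=\Delta_+^\#\cdot\Delta_-^\#\cdot\la x,y_0\ra .
\]
Here, $\Delta^\#_\pm$ are the factors of the quasi-split groups, $y_0$ is a
Galois-fixed element of $\widehat{T}$ built from the endoscopic data, and
$x\in H^1(F,T)$ is the cocycle of a linking isometry. By Schur's lemma, this isometry is
unique up to $T(\Fb)$ once an orientation on the orthogonal side is fixed. Hence the
right-hand side does not depend on the twists, and the theorem follows from the linear
independence of characters. The argument is the same over all local fields of
characteristic $0$.

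The torus $T$ is modelled on the product of two tori modulo the center which Langlands
and Shelstad use to define $\Delta_{III_1}$ \cite[\S3.4]{LS87}. The normalization of
transfer factors by a cohomology class is taken from \cite[\S2.2]{Kal11} and
\cite[\S5.3]{Kal16}. Two auxiliary steps are close to \cite{Kak24}: a commutant argument
appears in Proposition 6.1 there, and our Lemma \ref{flip} is the transport of structure
used in Proposition 5.9 there. We prove both steps here. We do not discuss the conjecture
itself, nor the special cases of it verified in \cite[\S\S7--9]{Kak24}.

The paper is arranged as follows. In \S\S\ref{settings}--\ref{LLC}, we set up the
definitions and prove the two auxiliary lemmas. In \S\ref{main sec}, we define
$\mathscr{T}_\psi$, establish the formula above, and prove the theorem. In \S\ref{app}, we
compare our conventions with those of \cite{Kak24}.

\section{Settings}\label{settings}

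\subsection{Notations}
Let $F$ be a local field of characteristic $0$, with absolute Galois group $\Gamma$ and
Weil group $W_F$. Fix a non-trivial additive character $\psi$ of $F$. If $h$ is a morphism
over $\Fb$ between objects defined over $F$, we put $w(h)=w\circ h\circ w^{-1}$ for
$w\in\Gamma$. If $h$ is an isometry, $\varphi_h$ denotes the induced isomorphism of isometry
groups. We write $J_r$ for the $r\times r$ matrix with $1$ along the anti-diagonal and $0$
elsewhere.

\subsection{Spaces and groups}
Let $D$ be one of the following $F$-algebras, and let $E$ be its center:
\begin{enumerate}[(I)]
\item the split quaternion algebra,
\item a quadratic field extension,
\item a non-split quaternion algebra.
\end{enumerate}
Let $V$ be a right Hermitian space of rank $m\geq1$ and $W$ a left skew-Hermitian space of
rank $n\geq1$ over $D$, both non-degenerate. Their isometry groups $G(V)$ and $G(W)$ act on
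the left and on the right, respectively. We put $G_+=G(V)$, and we denote by $G_-$ the
identity component of $G(W)$. The $F$-space $\W=V\otimes_DW$ is symplectic, and we have
\[
\iota\colon G(V)\times G(W)\to\Sp(\W),\qquad
\iota(h,g)(v_1\otimes v_2)=hv_1\otimes v_2g^{-1}.
\]

\subsection{Quasi-split inner forms}\label{qs}
Let $c\in F^\times$. In the cases (I) and (III), $V_c^\#=F^{2m}$ and $W_c^\#=F^{2n}$ are the
symplectic and quadratic spaces with Gram matrices
\[
c^{-1}\begin{pmatrix}&J_m\\-J_m&\end{pmatrix},\qquad
c\begin{pmatrix}&&&J_{n-1}\\&2&&\\&&-2d&\\J_{n-1}&&&\end{pmatrix},
\]
where $d$ represents the discriminant of $W$. We put
$\varepsilon=\diag(1_n,-1,1_{n-1})\in G(W_c^\#)(F)$. In the case (II), $V_c^\#=E^m$ and
$W_c^\#=E^n$ are fixed Hermitian and skew-Hermitian spaces with quasi-split unitary groups.
They do not depend on $c$, and we put $\varepsilon=1$.

We define $G_\pm^\#$, $\W^\#=V_c^\#\otimes_EW_c^\#$, and $\iota^\#$ as above. Let $Z$ be the
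group of scalar isometries, regarded as a central subgroup of both $G_+^\#$ and $G_-^\#$. It
is $\mu_2$ in the cases (I) and (III), and the norm one torus of $E/F$ in the case (II). The
kernel of $\iota^\#$ is the diagonal copy of $Z$.

\subsection{Whittaker data}\label{WD}
We use the Whittaker data $\fw_\pm$ of $G_\pm^\#$ chosen in \cite{Kak24}. In the case (II),
they do not involve $c$. In the cases (I) and (III), they come from $\psi$ and the standard
splittings of the matrix groups (see \S\ref{app}). Thus they are given by characters
$v\mapsto\psi(\sum_k\nu_kv_{k,k+1})$ of the upper triangular unipotent subgroups. Here, $k\leq m$
for $G_+^\#$, $k\leq n-1$ for $G_-^\#$, and the constants $\nu_k$ do not involve $c$. Since
$\Ad\varepsilon$ only changes signs in the $(n+1)$-st row and column, it preserves $\fw_-$.

\section{Rigid inner twists}\label{RIT}

In this section, we recall the duality for tori and the notion of a linked pair.

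\subsection{Settings}
Let $1\to u\to\cW\to\Gamma\to1$ be the extension of \cite[\S3]{Kal16}. The group $\cW$ acts on
$\Fb$-points through $\Gamma$. For a finite central $F$-subgroup $A$ of an $F$-group $G$, the
set $Z^1(u\to\cW,A\to G)$ consists of the continuous cocycles $\cW\to G(\Fb)$ which restrict to
an algebraic homomorphism $u\to A$. We write $\overline{G}=G/A$. A rigid inner twist is a pair
$\bz=(z,\varphi)$ of such a cocycle and an $\Fb$-isomorphism $\varphi$ from $G$ onto another
$F$-group, with $\varphi^{-1}\circ w(\varphi)=\Ad z(w)$ for $w\in\cW$.

\begin{fact}[{\cite[Corollary 5.4]{Kal16}}]\label{TN}
Let $S$ be an $F$-torus with a finite $F$-subgroup $A$, and let $[\hb{S}]^+\subset\hb{S}$ be the
preimage of $\widehat{S}^\Gamma$. There is a bimultiplicative pairing
\[
\la\ ,\ \ra\colon H^1(u\to\cW,A\to S)\times[\hb{S}]^+\to\C^\times
\]
which is functorial in $[A\to S]$ and is the Tate--Nakayama pairing when $A=1$.
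\end{fact}

Functoriality, applied to the inclusions of the two factors, shows that the pairing for a
product of tori is the product of the pairings.

\subsection{Linked pairs}\label{link}
Let $(V\otimes\Fb)^\natural$ be the symplectic space attached to $V\otimes\Fb$ by Morita
equivalence in the cases (I) and (III), and $V\otimes\Fb$ itself in the case (II). Its isometry
group is $G(V)_{\Fb}$. The set $\RIT(V)$ consists of the rigid inner twists $(z,\varphi)$ such
that $z\in Z^1(u\to\cW,A\to G_+^\#)$ for some finite $A\subset Z$, and $\varphi$ is induced by an
isometry $V_c^\#\otimes\Fb\to(V\otimes\Fb)^\natural$. The set $\RIT(W)$ is defined likewise, with
$z$ valued in $G_-^\#$ and $\varphi$ defined on all of $G(W_c^\#)$.

Two isometries differ by an element of the isometry group. Hence, for two elements
$(z,\varphi),(z',\varphi')$ of one of these sets, we have $\varphi'=\varphi\circ\Ad h$ with $h$ in
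$G(V_c^\#)(\Fb)$ or $G(W_c^\#)(\Fb)$. We say that they have the \emph{same orientation} if $h$ lies
in the identity component. This is automatic unless the group is orthogonal. We put
\[
\bz^\varepsilon=(\Ad\varepsilon\circ z,\ \varphi\circ\Ad\varepsilon)\quad(\bz\in\RIT(W)),
\qquad \bz^\varepsilon=\bz\quad(\bz\in\RIT(V)).
\]
In the orthogonal case, $\bz$ and $\bz^\varepsilon$ represent the two orientations.

Let $\bz_+=(z_+,\varphi_+)\in\RIT(V)$ and $\bz_-=(z_-,\varphi_-)\in\RIT(W)$. An isometry
$\Omega\colon\W^\#\otimes\Fb\to\W\otimes\Fb$ \emph{links} them if
\begin{align}
\Omega^{-1}\circ w(\Omega)&=\iota^\#(z_+(w),z_-(w))\qquad(w\in\cW),\label{L1}\\
\varphi_\Omega\circ\iota^\#&=\iota\circ(\varphi_+,\varphi_-).\label{L2}
\end{align}
We write $\bz_+\leftrightarrow\bz_-$ if such an $\Omega$ exists. In that case,
$\Omega\circ\iota^\#(1,\varepsilon)$ links $\bz_+$ and $\bz_-^\varepsilon$.

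The scalar $c$ plays no role in these notions. Indeed, $G(V_c^\#)$, $G(W_c^\#)$, $\W^\#$, $\iota^\#$,
and $\fw_\pm$ are the same for all $c$. Moreover, in the cases (I) and (III), an isometry from
$V_c^\#\otimes\Fb$ or $W_c^\#\otimes\Fb$ becomes one from $V_1^\#\otimes\Fb$ or $W_1^\#\otimes\Fb$ after
multiplication by $\sqrt{c}^{\,\pm1}$, and this does not change $\varphi$. Since the definitions
below use only these objects, we drop $c$ from now on.

\begin{lem}\label{schur}
The centralizer of the image of $\iota^\#$ in $\Sp(\W^\#)(\Fb)$ is $\iota^\#(Z(\Fb)\times1)$.
\end{lem}

\begin{proof}
In the cases (I) and (III), $\W^\#\otimes\Fb$ is irreducible under $\Sp_{2m}\times\mathrm{O}_{2n}$, also
when $n=1$. By Schur's lemma, the centralizer is $\{\pm1\}$. In the case (II), $\W^\#\otimes\Fb$ is the
sum of the two eigenspaces of $E$. They are complementary Lagrangians, irreducible under
$\GL_m\times\GL_n$, and $Z(\Fb)\cong\Fb^\times$ acts on them by $\lambda$ and $\lambda^{-1}$. In
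particular they are not isomorphic. Hence an element of the centralizer acts on them by two
scalars, and these are inverse to each other because the form is preserved.
\end{proof}

\section{Local Langlands correspondence}\label{LLC}

In this section, we recall how a rigid inner twist determines the Langlands parameters.

\subsection{The L-groups}\label{Lgrp}
In the cases (I) and (III), we have $\widehat{G}_+=\SO_{2m+1}(\C)$ and $\widehat{G}_-=\SO_{2n}(\C)$. We
take $A=Z$. Then $\hb{G}_\pm$ are the spin groups, and we denote the kernel of
$\hb{G}_\pm\to\widehat{G}_\pm$ by $\{\pm1\}$.

In the case (II), we have $\widehat{G}_+=\GL_m(\C)$ and $\widehat{G}_-=\GL_n(\C)$, and the dual of
$Z\to G_\pm^\#$ is $\det$ for both signs. We take $A\subset Z$ of order $N$, large enough for the
finitely many cocycles under consideration. Then
\[
\hb{G}_\pm=\{(g,t)\in\widehat{G}_\pm\times\C^\times\mid t^N=\det g\},
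\]
and the character $t$ is dual to $Z/A\to G_\pm^\#/A$. By Fact \ref{TN}, replacing $N$ with a multiple
only inflates the representations defined below.

Let $\he$ be the pinned automorphism of ${}^LG_-$ dual to $\Ad\varepsilon$, and put $\he=1$ on ${}^LG_+$.
In the rest of this section, we omit the sign $\pm$. For a tempered $L$-parameter $\phi$ of $G$, let
$S_\phi^+\subset\hb{G}$ be the preimage of the centralizer of $\phi$ in $\widehat{G}$.

\subsection{Transfer factors}\label{TF}
We follow \cite[\S\S5.3--5.4]{Kal16}. Let $\dot s\in S_\phi^+$ be semisimple. It defines a refined
endoscopic datum, in which $\widehat{H}$ is the connected centralizer of the image of $\dot s$ in
$\widehat{G}$, and $\cH=\widehat{H}\cdot\phi(W_F)$. Thus $\dot s\in Z(\hb{H})$, and $w\in W_F$ acts on
$Z(\hb{H})$ by $\Ad\phi(w)$. Choose a $z$-pair with group $H_1$, and let $\phi_1$ be the parameter of
$H_1$ induced by $\phi$. Let $\Delta^\#$ be the transfer factor for $(H_1,G^\#)$ normalized by $\fw$
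(\cite[\S5.3]{KS99}, \cite[\S5.5]{KS12}). None of these objects involves a rigid inner twist.

Let $\bz=(z,\varphi)$, and let $\delta\in G(F)$ be strongly regular semisimple. Choose
$\delta^\#\in G^\#(F)$ and $g\in G^\#(\Fb)$ with
\begin{equation}\label{choice}
\varphi(g\delta^\#g^{-1})=\delta,
\end{equation}
and let $S$ be the centralizer of $\delta^\#$ in $G^\#$. The cocycle $w\mapsto g^{-1}z(w)w(g)$ defines a class
$\inv_\bz(\delta^\#,\delta)\in H^1(u\to\cW,A\to S)$. An element $\gamma\in H_1(F)$ is \emph{related} to
$\delta$ if it is a norm of $\delta^\#$. In that case, the admissible isomorphism of centralizers gives a
$\Gamma$-equivariant embedding $Z(\hb{H})\to\hb{S}$, and we denote the image of $\dot s$ by
$\dot s_{\gamma,\delta^\#}\in[\hb{S}]^+$. The normalized transfer factor is
\begin{equation}\label{Delta}
\Delta[\bz](\gamma,\delta)=\Delta^\#(\gamma,\delta^\#)\cdot
\la\inv_\bz(\delta^\#,\delta),\dot s_{\gamma,\delta^\#}\ra
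\end{equation}
for related pairs, and $0$ otherwise. It does not depend on $(\delta^\#,g)$ \cite[Proposition 5.6]{Kal16}.
Twists with the same orientation admit the same $\delta^\#$, and so have the same related pairs.

\subsection{Langlands parameters}
We write $\Theta_\pi$ for the character of $\pi$, $S\Theta_{\phi_1}$ for the stable character of $\phi_1$,
and $e(G)$ for the Kottwitz sign.

\begin{hyp}\label{ECR}
Let $\phi$ be a tempered $L$-parameter of $G$, and let $\bz$ be as in \S\ref{link}.
\begin{enumerate}
\item For semisimple $\dot s\in S_\phi^+$, every $f\in C_c^\infty(G(F))$ has a transfer $f^{H_1}$ with
respect to $\Delta[\bz]$, and $\Theta_{\phi,\dot s}[\bz](f):=S\Theta_{\phi_1}(f^{H_1})$ does not depend on
the choice of the transfer.
\item There are a finite set $\wPi_\phi(G)$ of irreducible tempered representations $\pi$ of $G(F)$, and
non-zero finite-dimensional representations $R_\phi[\bz](\pi)$ of $\pi_0(S_\phi^+)$, such that for all
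semisimple $\dot s\in S_\phi^+$,
\begin{equation}\label{ecr}
\Theta_{\phi,\dot s}[\bz]+\Theta_{\he\phi,\he\dot s}[\bz]
=e(G)\sum_{\pi\in\wPi_\phi(G)}\Tr R_\phi[\bz](\pi)(\dot s)\cdot\Theta_\pi .
\end{equation}
\end{enumerate}
\end{hyp}

We call $(\phi,\eta)$ a \emph{Langlands parameter} of $\pi$ with respect to $\bz$ if $\eta$ is an
irreducible constituent of $R_\phi[\bz](\pi)$. The next lemma identifies the left-hand side of
\eqref{ecr} with a sum over the orientations.

\begin{lem}\label{flip}
We have $\Theta_{\he\phi,\he\dot s}[\bz]=\Theta_{\phi,\dot s}[\bz^\varepsilon]$.
\end{lem}

\begin{proof}
We may assume that $G^\#$ is special orthogonal. Put $\theta=\Ad\varepsilon$. We identify the endoscopic
data of $(\phi,\dot s)$ and $(\he\phi,\he\dot s)$ via $\he$, so that they share $H_1$ and $\phi_1$. We denote
the transfer factors of the second datum by $\Delta_\varepsilon^\#$ and $\Delta_\varepsilon[\bz]$.

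The $F$-automorphism $\theta$ preserves $\fw$ and is dual to $\he$. Hence it carries a splitting, an
admissible embedding, $a$-data, and $\chi$-data which compute $\Delta^\#(\gamma,\delta^\#)$ to ones which
compute $\Delta_\varepsilon^\#(\gamma,\theta\delta^\#)$. The factors are independent of these auxiliary
choices, so the two values are equal. For the same reason, the dual of
$\theta\colon\overline{S}\to\theta(\overline{S})$ sends $(\he\dot s)_{\gamma,\theta\delta^\#}$ to
$\dot s_{\gamma,\delta^\#}$. Moreover, $(\delta^\#,g)$ satisfies \eqref{choice} for $\bz^\varepsilon$ if and only
if $(\theta\delta^\#,\theta g)$ does for $\bz$, and
\[
\theta(g)^{-1}z(w)\,w(\theta g)=\theta\bigl(g^{-1}\theta(z(w))\,w(g)\bigr).
\]
Thus $\inv_\bz(\theta\delta^\#,\delta)=\theta(\inv_{\bz^\varepsilon}(\delta^\#,\delta))$. By \eqref{Delta} and
Fact \ref{TN}, we get $\Delta_\varepsilon[\bz]=\Delta[\bz^\varepsilon]$, which proves the lemma.
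\end{proof}

For $\dot s=1$, the pairing in \eqref{Delta} is trivial, so $\Theta_{\phi,1}[\bz]$ depends only on the
orientation of $\bz$. By Lemma \ref{flip} and \eqref{ecr}, the set $\wPi_\phi(G)$ is therefore independent
of $\bz$.

\section{The main theorem}\label{main sec}

\subsection{The statement}
Assume that $n=m$ or $n=m+1$. Define signs $(a,b)$ by $(a,b)=(-,+)$ if $n=m$, and $(a,b)=(+,-)$ if
$n=m+1$. Let $\xi\colon{}^LG_a\to{}^LG_b$ be the $L$-embedding of \cite[\S6]{Kak24}. We need only its
restriction to $\widehat{G}_a$. This is the standard embedding $\SO_M(\C)\to\SO_{M+1}(\C)$ in the cases (I)
and (III). In the case (II), it is $g\mapsto{}^tg^{-1}$ if $n=m$, and $g\mapsto\diag({}^tg^{-1},1)$ if
$n=m+1$.

Let $\phi_\pm$ be tempered $L$-parameters of $G_\pm$ with $\phi_b=j\circ\phi_a$, where $j$ is obtained from
$\xi$ by composing on either side with conjugations by elements of $\widehat{G}_\pm\rtimes\la\he\ra$. The
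restriction of $j$ to $\widehat{G}_a$ lifts to a homomorphism $\bar\jmath\colon\hb{G}_a\to\hb{G}_b$, and the
lift is unique since $\hb{G}_a$ is connected. Explicitly, it comes from the inclusion of Clifford algebras
in the cases (I) and (III), and we have
\begin{equation}\label{lift}
\bar\jmath(-1)=-1\ \text{ in the cases (I), (III)},\qquad
\bar\jmath(g,t)=(j(g),t^{-1})\ \text{ in the case (II)}.
\end{equation}
For $\dot s\in S_{\phi_a}^+$, we put $\dot s_a=\dot s$ and $\dot s_b=\bar\jmath(\dot s)$. Then
$\dot s_\pm\in S_{\phi_\pm}^+$.

Let $\bz_+\leftrightarrow\bz_-$ and $\pi_\pm\in\wPi_{\phi_\pm}(G_\pm)$. We define a representation
$R[\bz_+,\bz_-](\pi_+,\pi_-)$ of $\pi_0(S_{\phi_a}^+)$ by
\[
\dot s\mapsto R_{\phi_+}[\bz_+](\pi_+)(\dot s_+)\otimes R_{\phi_-}[\bz_-](\pi_-)(\dot s_-).
\]
In the case (II) with $n=m$, let $\kappa$ be the quadratic character of $\pi_0(S_{\phi_a}^+)$ given by the root
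numbers of \cite[\S4]{GI16}. In the other cases, put $\kappa=1$. The character $\kappa$ involves neither $c$ nor
the twists. Kakuhama's rule matches $\pi_+$ with $\pi_-$ when they have Langlands parameters
$(\phi_\pm,\eta_\pm)$ with $\eta_a^\vee\otimes\kappa\subset\eta_b\circ\bar\jmath$. Equivalently,
\begin{equation}\label{rule}
\kappa\subset R[\bz_+,\bz_-](\pi_+,\pi_-).
\end{equation}
By definition, $\mathscr{T}_\psi[c,\bz_+,\bz_-](\pi_+)$ is the $G(W)(F)$-conjugacy class of a $\pi_-$ satisfying
\eqref{rule}, and it is $0$ if there is no such $\pi_-$. Hence Theorem \ref{main_intro} follows from the next
statement, which shows that the relation \eqref{rule} itself is independent of the choices.

\begin{thm}\label{main}
The isomorphism class of $R[\bz_+,\bz_-](\pi_+,\pi_-)$ does not depend on $c$ or on the linked pair
$\bz_+\leftrightarrow\bz_-$.
\end{thm}

\subsection{The key proposition}
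Fix a semisimple $\dot s\in S_{\phi_a}^+$, and apply \S\ref{TF} to $(\phi_+,\dot s_+)$ and $(\phi_-,\dot s_-)$. Let
$\delta_\pm^\#\in G_\pm^\#(F)$ be strongly regular semisimple elements with centralizers $S_\pm$ and with norms
$\gamma_\pm$. Put
\[
y_\pm=(\dot s_\pm)_{\gamma_\pm,\delta_\pm^\#}\in[\hb{S}_\pm]^+,\qquad
T=\iota^\#(S_+\times S_-)\cong(S_+\times S_-)/Z .
\]
We identify $A$ with the subgroup $\iota^\#(A\times1)=\iota^\#(A\times A)$ of $T$. Then $\iota^\#$ is a morphism
$[A\times A\to S_+\times S_-]\to[A\to T]$, and it induces $\bar\iota\colon\overline{S}_+\times\overline{S}_-\to\overline{T}$.

\begin{lem}\label{dual}
There is a unique $y\in[\hb{T}]^+$ which the dual of $\bar\iota$ sends to $(y_+,y_-)$.
\end{lem}

\begin{proof}
First, consider the case (II). The map $\bar\iota$ is surjective, and its kernel is the diagonal torus $Z/A$. Hence
$\hb{T}$ is the subtorus of $\hb{S}_+\times\hb{S}_-$ on which the product of the two characters $t$ is trivial. The
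element $y_\pm$ is conjugate to $\dot s_\pm$ under an admissible embedding $\hb{S}_\pm\to\hb{G}_\pm$. So
$t(y_+)t(y_-)=t(\dot s_+)t(\dot s_-)=1$ by \eqref{lift}, and $y=(y_+,y_-)$ lies in $\hb{T}$. Since $Z$ is a torus,
$\widehat{T}\to\widehat{S}_+\times\widehat{S}_-$ is also injective. The image of $y$ in
$\widehat{S}_+\times\widehat{S}_-$ is $\Gamma$-fixed, hence so is its image in $\widehat{T}$.

Next, consider the cases (I) and (III). Now $\bar\iota$ is an isomorphism, and we put $y=(y_+,y_-)$. The kernel of
$\hb{T}\to\widehat{T}$ is the annihilator of the diagonal $Z$ in $X^*(Z\times Z)=\{\pm1\}^2$, that is,
$\{(1,1),(-1,-1)\}$. For $w\in W_F$, define signs $\chi_\pm(w)$ by
\[
\Ad\phi_\pm(w)(\dot s_\pm)=\chi_\pm(w)\,\dot s_\pm .
\]
The homomorphisms $\bar\jmath\circ\Ad\phi_a(w)$ and $\Ad\phi_b(w)\circ\bar\jmath$ lift the same homomorphism, so they
are equal. With \eqref{lift}, this gives $\chi_+(w)=\chi_-(w)$. On the other hand, $w$ acts on $Z(\hb{H}_\pm)$ by
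$\Ad\phi_\pm(w)$, and $Z(\hb{H}_\pm)\to\hb{S}_\pm$ is equivariant and preserves $-1$. Hence
$w(y)y^{-1}=(\chi_+(w),\chi_-(w))$, which is trivial in $\widehat{T}$. Since $W_F$ has dense image in $\Gamma$, we have
$y\in[\hb{T}]^+$.
\end{proof}

\begin{prop}\label{key}
Let $\bz_+\leftrightarrow\bz_-$ and $\bz_+'\leftrightarrow\bz_-'$, where $\bz_-$ and $\bz_-'$ have the same
orientation. Then
\[
\Delta_+[\bz_+]\otimes\Delta_-[\bz_-]=\Delta_+[\bz_+']\otimes\Delta_-[\bz_-'].
\]
\end{prop}

\begin{proof}
Both sides vanish unless $\gamma_\pm$ is related to $\delta_\pm\in G_\pm(F)$ for both signs, so we assume this. Choose
$(\delta_\pm^\#,g_\pm)$ as in \eqref{choice} for $\bz_\pm$, and let $\Omega$ link $\bz_+$ and $\bz_-$. Put
$\Omega_\delta=\Omega\circ\iota^\#(g_+,g_-)$. By \eqref{L1},
\[
\Omega_\delta^{-1}\circ w(\Omega_\delta)
=\iota^\#\bigl(g_+^{-1}z_+(w)w(g_+),\ g_-^{-1}z_-(w)w(g_-)\bigr)\in T(\Fb).
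\]
The left-hand side depends only on the image of $w$ in $\Gamma$, so it defines a class $x\in H^1(\Gamma,T)$. The
right-hand side represents the image under $\iota^\#$ of the pair of classes
$\inv_{\bz_\pm}(\delta_\pm^\#,\delta_\pm)$. Let $y_0\in\widehat{T}^\Gamma$ be the image of the element $y$ of Lemma
\ref{dual}. We apply Fact \ref{TN} to $[A\times A\to S_+\times S_-]\to[A\to T]$ and to $[1\to T]\to[A\to T]$. Then
\eqref{Delta} gives
\begin{equation}\label{product}
\Delta_+[\bz_+](\gamma_+,\delta_+)\,\Delta_-[\bz_-](\gamma_-,\delta_-)
=\Delta_+^\#(\gamma_+,\delta_+^\#)\,\Delta_-^\#(\gamma_-,\delta_-^\#)\,\la x,y_0\ra .
\end{equation}

For $\bz_\pm'$, we use the same $\delta_\pm^\#$, and we obtain $g_\pm'$, $\Omega_\delta'$, and $x'$ in the same way. It
remains to show that $x'=x$. Since the orientations agree, there are $r_\pm\in G_\pm^\#(\Fb)$ with
\[
\varphi_\pm'\circ\Ad g_\pm'=\varphi_\pm\circ\Ad g_\pm\circ\Ad r_\pm .
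\]
Evaluating at $\delta_\pm^\#$, we find $r_\pm\in S_\pm(\Fb)$. By \eqref{L2}, the isometries $\Omega_\delta'$ and
$\Omega_\delta\circ\iota^\#(r_+,r_-)$ induce the same map on the image of $\iota^\#$. By Lemma \ref{schur}, they differ
by an element of $\iota^\#(Z(\Fb)\times1)\subset T(\Fb)$. Hence $\Omega_\delta'\in\Omega_\delta\circ T(\Fb)$, and $x'=x$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
The scalar $c$ was removed in \S\ref{link}. Let $\bz_+\leftrightarrow\bz_-$ and $\bz_+'\leftrightarrow\bz_-'$. Fix a
semisimple $\dot s\in S_{\phi_a}^+$, and write $\Theta_\pm$ for $\Theta_{\phi_\pm,\dot s_\pm}$.

First, suppose that $\bz_-$ and $\bz_-'$ have the same orientation. We claim that
\begin{equation}\label{tensor}
\Theta_+[\bz_+]\otimes\Theta_-[\bz_-]=\Theta_+[\bz_+']\otimes\Theta_-[\bz_-'].
\end{equation}
If there are no related pairs for one of the signs, then both sides are zero. Otherwise, Proposition \ref{key} gives
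$\lambda\in\C^\times$ with $\Delta_\pm[\bz_\pm']=\lambda^{\pm1}\Delta_\pm[\bz_\pm]$. The transfers, and hence the
distributions $\Theta_\pm$, are multiplied by $\lambda^{\pm1}$. This proves \eqref{tensor}.

In general, $\bz_+$ is linked to both $\bz_-$ and $\bz_-^\varepsilon$, and $\bz_+'$ is linked to both $\bz_-'$ and
$(\bz_-')^\varepsilon$. We match these twists according to orientation and add the two identities \eqref{tensor}. It
follows that
\[
2\,\Theta_+[\bz_+]\otimes\bigl(\Theta_-[\bz_-]+\Theta_-[\bz_-^\varepsilon]\bigr)
\]
does not depend on the linked pair. By Lemma \ref{flip} and \eqref{ecr}, this equals
\[
e(G_+)e(G_-)\sum_{\pi_+,\,\pi_-}\Tr R[\bz_+,\bz_-](\pi_+,\pi_-)(\dot s)\cdot\Theta_{\pi_+}\otimes\Theta_{\pi_-}.
\]
The distributions $\Theta_{\pi_+}\otimes\Theta_{\pi_-}$ are linearly independent, so each coefficient is independent of
the linked pair. By the Jordan decomposition, every component of $S_{\phi_a}^+$ contains a semisimple element. Thus the
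character of $R[\bz_+,\bz_-](\pi_+,\pi_-)$ on the finite group $\pi_0(S_{\phi_a}^+)$ is independent of the linked pair,
and so is its isomorphism class. This proves Theorem \ref{main}, and with it Theorem \ref{main_intro}.\qed

\section{Appendix: Annotation on the conventions}\label{app}

In this appendix, we record three points of comparison with \cite{Kak24}.

\begin{enumerate}[(1)]
\item In \cite[\S2.6]{Kak24}, the generic characters are written using the forms and carry a superscript $c$. We take
the Whittaker data to be defined by the matrix splittings of \cite[\S7.2]{Kak24}. This is also the convention in the
proof of \cite[Theorem 6.3]{Kak24}, where the identity map carries the splitting for one value of $c$ to the splitting
for another.

\item Hypotheses 5.5 and 5.6 of \cite{Kak24} give Hypothesis \ref{ECR}, with $R_\phi[\bz](\pi)$ equal to one or two
copies of an irreducible representation $\rho_\pi$. Our Langlands parameter is then $(\phi,\rho_\pi)$, as in that paper.
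Kaletha's conjecture \cite[\S5.4]{Kal16} also gives Hypothesis \ref{ECR}, with $R_\phi[\bz](\pi)$ equal to the sum of the
contributions of $\phi$ and $\he\phi$. We allow $R_\phi[\bz](\pi)$ to be reducible so that both formulations are covered.

\item In the case (II), \cite{Kak24} defines $\mathscr{T}_\psi$ by referring to the rule of \cite[\S4]{GI16}. That rule is
stated for pure inner twists, where the $\eta_\pm$ are quadratic characters and the contragredient has no effect. For
general rigid inner twists, we read it with the contragredient, as in \cite[Conjecture 1.1]{Kak24} and in the cases (I)
and (III). This gives \eqref{rule}.
\end{enumerate}

\end{document}
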